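\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\gap}{\mathsf{g}}
\newcommand{\tor}[1]{|#1|_{\mathbb{T}}}

\begin{document}
\title{Graphs of Joint Types: The Maximal Density\\ up to a Constant Factor}
\author{Claude}
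\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu, Anantharam, and Chen determined the maximal edge density of exponentially large induced subgraphs of a type graph up to a factor polynomial in the length $n$. They also determined the rate region of its bicliques. We determine the maximal density up to a constant factor, for every joint type and all rate pairs off finitely many curves. Between the biclique region and the larger region of Han and Kobayashi, the density falls in steps $n^{-1/2},n^{-1},\dots$, and each step has a single-letter description. This gives a sharp strong converse for the biclique region. Outside the Han--Kobayashi region we find the polynomial prefactor explicitly. As an application, a Hamming sphere of linear radius is shown to maximize the number of pairs at a given linear distance up to a constant factor, which removes a factor of order $n$ from a theorem of Kirshner and Samorodnitsky. The proofs use norms of complex matrices and a stability argument for the Brascamp--Lieb inequality.
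\end{abstract}

\section{Introduction}

Fix a joint type $T=T_{XY}$ on finite alphabets $\cX,\cY$, in which every letter occurs. The length $n$ runs through the integers for which $nT$ is integer-valued. The \emph{type graph} has the type classes $\cT_{T_X}\subseteq\cX^n$ and $\cT_{T_Y}\subseteq\cY^n$ as its two sides, and its edges are the pairs $(\bx,\by)$ of joint type $T$. Write $e(A,B)$ for the number of edges between $A\subseteq\cT_{T_X}$ and $B\subseteq\cT_{T_Y}$. The maximal density and its exponent are
\[
\Gamma_n(M_1,M_2):=\max_{|A|=M_1,\,|B|=M_2}\frac{e(A,B)}{M_1M_2},\qquad
E_n(R_1,R_2):=-\frac1n\log\Gamma_n\big(\lceil e^{nR_1}\rceil,\lceil e^{nR_2}\rceil\big).
\]
Logarithms are natural. By passing to random subsets one sees that $\Gamma_n$ is nonincreasing in each argument, while $M_1M_2\Gamma_n$ is clearly nondecreasing. So changing $M_1,M_2$ by bounded factors changes $\Gamma_n$ by a bounded factor.

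For $(X,Y)\sim T$, let
\begin{align*}
F^*(R_1,R_2)&:=\max\{H(X,Y|W):H(X|W)\le R_1,\ H(Y|W)\le R_2\},\\
E^*(R_1,R_2)&:=R_1+R_2-F^*(R_1,R_2).
\end{align*}
Yu, Anantharam, and Chen \cite[Theorems 1 and 2]{YAC} proved two results about $\Gamma_n$. The first is
\begin{equation}\label{eq:old}
E_n(R_1,R_2)=E^*(R_1,R_2)+O\Big(\frac{\log n}{n}\Big).
\end{equation}
The second is that bicliques, for which $\Gamma_n=1$, have the asymptotic rate region
\[
\cR^*:=\bigcup_{tP+(1-t)Q=T}[0,tH_P(X|Y)]\times[0,(1-t)H_Q(Y|X)],
\]
where $t\in[0,1]$ and $P,Q$ are joint distributions. This region is in general smaller than the region of Han and Kobayashi \cite{HK},
\[
\cR^{**}:=\{E^*=0\}=\bigcup_{X\leftrightarrow W\leftrightarrow Y}[0,H(X|W)]\times[0,H(Y|W)].
\]
Our subject is the polynomial factor that \eqref{eq:old} leaves undetermined.

\subsection{Motivations}
There are three reasons to look for this factor.
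\begin{enumerate}
\item On $\cR^{**}\setminus\cR^*$, the results above place $\Gamma_n$ somewhere between $n^{-O(1)}$ and $1$. They do not say whether density $0.99$ is possible there, that is, whether $\cR^*$ obeys a strong converse.
\item The density $e(A,B)/(|A||B|)$ is the probability that independent uniform elements of $A$ and $B$ have joint type $T$. Its exact order is a multidimensional anti-concentration problem.
\item Entropy bounds in isoperimetry usually miss the natural constructions by a power of $n$. One would like to know whether the bound or the construction is at fault.
\end{enumerate}

\subsection{Related Works}
Approximate bicliques of typicality graphs were studied in \cite{HK,Nazari}. As noted in \cite{YAC}, the estimate \eqref{eq:old} also follows from \cite{LCCV}. The dispersion analyses in \cite{Watanabe,Liu} concern terms of order $\sqrt n$ in network source coding, a coarser scale than ours. Yu \cite{Yu} computed $F^*$ for the doubly symmetric binary source (DSBS).

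Two results on the Boolean cube are closest to ours. Rao and Yehudayoff \cite{RY}, strengthening \cite{CR}, showed that if $A,B\subseteq\{\pm1\}^n$ and $|A||B|\ge2^{(1+\epsilon)n}$, then the inner product of independent uniform elements takes each value with probability $O(n^{-1/2})$. Kirshner and Samorodnitsky \cite[Theorem 1.6]{KS} showed that a Hamming sphere of radius $r\le n/2$ maximizes the number of pairs at an even distance $i\le 2r(n-r)/n$, up to a factor $O(i)$.

We borrow several tools. Fourier inversion for anti-concentration is classical \cite{Esseen,Halasz} and is also the starting point of \cite{RY}. The tensorization of complex operator norms is from Beckner \cite{Beckner}. The duality between such norms and entropy is from \cite{AG,CC,Nair}; see also \cite{Matveev}. Chain-rule proofs of hypercontractivity appear in \cite{Nair,Friedgut}. The comparison of a noisy channel with an erasure channel follows Samorodnitsky \cite{Sam} and Polyanskiy and Wu \cite{PW}. Our constructions refine the conditional type classes used in \cite{YAC}.

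\subsection{Main Contributions}
Theorems \ref{thm:exp} and \ref{thm:steps} give $\Gamma_n$ up to a constant factor off finitely many curves. They identify the coefficient of $(\log n)/n$ in \eqref{eq:old} almost everywhere, with remainder $O(1/n)$. Nothing is assumed about the support of $T$, or about uniqueness or nondegeneracy of the optimal $W$.

Theorem \ref{thm:steps} also gives an anti-concentration bound of Rao--Yehudayoff type for all alphabets, with the optimal rate threshold for each power $n^{-j/2}$. Corollary \ref{cor:sphere} replaces the factor $O(i)$ of \cite{KS} by a constant when the radius and the distance are linear in $n$. The main tool outside $\cR^{**}$ is Theorem \ref{thm:BL}, a polynomial improvement of the Brascamp--Lieb inequality for indicator functions.

\subsection{Notation}
We regard $\cE:=\mathrm{supp}(T)$ as the edge set of a bipartite graph on the disjoint union of $\cX$ and $\cY$. Its connected components are $(\cX_\sigma,\cY_\sigma,\cE_\sigma)$, $\sigma\in[k]$, and $J$ denotes the component of $X$, or equivalently of $Y$. Put
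\[
d:=|\cE|-|\cX|-|\cY|+k,\qquad a:=|\cX|-k+1,\qquad b:=|\cY|-k+1.
\]
If $T$ has full support, then $d=(|\cX|-1)(|\cY|-1)$, $a=|\cX|$, and $b=|\cY|$. A cycle $\gamma$ of this graph is identified with its alternating $\pm1$ vector in $\mathbb{Z}^{\cE}$. The cycles span a space of dimension $d$. A cycle of length four is a \emph{square}.

Inner products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|_p$ use counting measure, and $\|\cdot\|:=\|\cdot\|_1$. For a complex matrix $K$ and $\lambda,\mu\in(0,1]$, let
\[
\|K\|_{\lambda,\mu}:=\sup_{f,g\ne0}\frac{|\sum_{x,y}f(x)K(x,y)g(y)|}{\|f\|_{1/\lambda}\|g\|_{1/\mu}}.
\]
We write $h$ for binary entropy, $\osc$ for maximum minus minimum, and $\tor{t}$ for the distance from $t$ to $2\pi\mathbb{Z}$. Integrals in $\theta$ are averages over $(\mathbb{R}/2\pi\mathbb{Z})^{\cE}$. Positive constants $c,C$ may change from line to line. They depend only on $T$ and on the compact set or parameter $\kappa$ under discussion. The relation $u\asymp v$ means $cv\le u\le Cv$ for all large $n$.

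\section{Type Graphs}

Throughout, $R_i:=\frac1n\log M_i$ and $(R_1,R_2)$ lies in $\Omega:=(0,H(X))\times(0,H(Y))$. We use the following facts from \cite[Theorem 1 and Lemma 1]{YAC}. The function $F^*$ is concave, and it is nondecreasing and $1$-Lipschitz in each variable. It is attained by some $W$ with at most $|\cX||\cY|+2$ values. Finally,
\[
F^*(R_1,R_2)\le\min\{R_1+R_2,\ R_1+H(Y|X),\ R_2+H(X|Y)\}.
\]
Equality with the first term defines $\cR^{**}$. Let $\cD_1$ and $\cD_2$ be the convex subsets of $\Omega$ where $F^*$ equals the second and the third term, respectively. Let $\cO$ be the open subset of $\Omega$ where the inequality is strict.

\subsection{Exponents}
Our first theorem treats the rates at which the density is exponentially small. It is proved in Appendix \ref{app:exp}.

\begin{thm}\label{thm:exp}
Let $T$ be any joint type.
\begin{enumerate}
\item Uniformly on compact subsets of $\cO$,
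\begin{equation}\label{eq:main}
\Gamma_n(M_1,M_2)\asymp n^{-d/2}\exp\Big\{-nE^*\Big(R_1+\frac{a\log n}{2n},\ R_2+\frac{b\log n}{2n}\Big)\Big\}.
\end{equation}
\item Let $N_1$ be the degree of a vertex of $\cT_{T_X}$. Uniformly on compact subsets of the interior of $\cD_1$,
\[
\Gamma_n(M_1,M_2)=(1-o(1))\frac{N_1}{M_2}\asymp n^{-(|\cE|-|\cX|)/2}e^{-nE^*(R_1,R_2)}.
\]
The symmetric statement holds for $\cD_2$.
\end{enumerate}
\end{thm}

\begin{rem}
The sets that attain \eqref{eq:main} are balls in a weighted Hamming distance, intersected with the two type classes. The number $a$ counts $|\cX|-k$ type constraints and one constraint for the radius.
\end{rem}

\subsection{Biclique Rate Region}
Suppose $X\leftrightarrow W\leftrightarrow Y$ with $W$ finite. Each conditional law $P_{XY|W=w}$ is then supported on a rectangle inside $\cE$. Let $\rk(W)$ be the dimension of the span of all squares that lie in at least one of these rectangles. Define
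\[
\cR^{(j)}:=\bigcup_{X\leftrightarrow W\leftrightarrow Y,\ \rk(W)\le j}[0,H(X|W)]\times[0,H(Y|W)],\qquad\cR^{(-1)}:=\emptyset.
\]
There are finitely many sets of squares, so by Carath\'eodory's theorem $\cR^{(j)}$ is a finite union of compact convex sets. Moreover,
\[
\cR^*=\cR^{(0)}\subseteq\cR^{(1)}\subseteq\dots\subseteq\cR^{(d)}=\cR^{**}.
\]
For the first equality, note that $\rk(W)=0$ means that each value of $W$ determines $X$ or $Y$. Merging the values that determine the same letter only increases the conditional entropies, and it produces the decomposition that defines $\cR^*$.

The next theorem is proved in Appendix \ref{app:steps}.

\begin{thm}\label{thm:steps}
Let $T$ be any joint type and $0\le j\le d$.
\begin{enumerate}
\item Uniformly on compact subsets of $(\Omega\cap\mathrm{int}\,\cR^{(j)})\setminus\cR^{(j-1)}$,
\[
\Gamma_n(M_1,M_2)\asymp n^{-j/2}.
\]
\item At every point of $\cR^{(j)}\setminus\cR^{(j-1)}$ in $\Omega\cap\mathrm{int}\,\cR^{**}$, and for large $n$,
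\[
cn^{-j/2}(\log n)^{-d/2}\le\Gamma_n\big(\lceil e^{nR_1}\rceil,\lceil e^{nR_2}\rceil\big)\le Cn^{-j/2}.
\]
\item (Strong converse) At every point of $\Omega\setminus\cR^*$, we have $\Gamma_n(\lceil e^{nR_1}\rceil,\lceil e^{nR_2}\rceil)=O(n^{-1/2})$.
\end{enumerate}
\end{thm}

\begin{cor}
For almost every $(R_1,R_2)\in\Omega$,
\[
E_n=E^*+\chi\,\frac{\log n}{2n}+O\Big(\frac1n\Big),\qquad
\chi=\begin{cases}
j&\text{on }\cR^{(j)}\setminus\cR^{(j-1)},\\
|\cE|-|\cX|&\text{on }\cD_1,\\
|\cE|-|\cY|&\text{on }\cD_2,\\
d+a\,\partial_1E^*+b\,\partial_2E^*&\text{on }\cO.
\end{cases}
\]
\end{cor}
\begin{IEEEproof}
The boundaries of the regions lie on finitely many convex curves. By Alexandrov's theorem, the convex function $E^*$ has a second-order expansion at almost every point. Apply Theorems \ref{thm:exp} and \ref{thm:steps}.
\end{IEEEproof}

\noindent\textbf{Example (DSBS):} For crossover probability $q\in(0,\frac12)$ we have $d=1$ and $a=b=2$. By \cite{YAC}, $\cR^*$ is the triangle $R_1+R_2\le h(q)$. The density is $1$ inside the triangle and has order $n^{-1/2}$ inside $\cR^{**}\setminus\cR^*$. So the bound $O(n^{-1/2})$ holds as soon as $R_1+R_2>h(q)$, whereas \cite{RY} requires $R_1+R_2>\log2$.

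\noindent\textbf{Example (two steps):} Let $T$ be uniform on $[2]\times[3]$. By \cite[Proposition 2]{YAC}, $\cR^*$ is the triangle with vertices $(0,0)$, $(\log2,0)$, $(0,\log3)$. The choice $W=1\{Y=3\}$ puts $(\log2,\frac23\log2)$ in $\cR^{(1)}\setminus\cR^*$. The corner $(\log2,\log3)$ forces $W$ to be independent of $(X,Y)$, so it lies in $\cR^{(2)}\setminus\cR^{(1)}$. Hence each of the orders $1$, $n^{-1/2}$, $n^{-1}$ occurs on an open set.

\section{Noninteractive Simulation}

\subsection{Sources Uniform on a Joint Type Class}
Let $\underline\Upsilon^*(s,t):=H(X,Y)-F^*(H(X)-s,H(Y)-t)$ be the noise stability exponent of \cite{YAC}. For connected support, the prefactor takes a form that does not involve the alphabet sizes.

\begin{cor}
Suppose $k=1$, and let $(\bX,\bY)$ be a uniformly random edge of the type graph. Let $(H(X)-s,H(Y)-t)\in\cO$. The maximum of $\mathbb{P}(\bX\in A,\bY\in B)$ subject to $\mathbb{P}(\bX\in A)\le e^{-ns}$ and $\mathbb{P}(\bY\in B)\le e^{-nt}$ has order
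\[
\frac1n\exp\Big\{-n\underline\Upsilon^*\Big(s-\frac{\log n}{2n},\ t-\frac{\log n}{2n}\Big)\Big\}.
\]
\end{cor}
\begin{IEEEproof}
A type class of a distribution $P$ with $r$ atoms has size $\asymp n^{-(r-1)/2}e^{nH(P)}$. Insert this in \eqref{eq:main} and use $d+a+b=|\cE|+1$.
\end{IEEEproof}

\subsection{Application to Hamming Spheres}

\begin{cor}\label{cor:sphere}
Let $s,q$ be rational, with $0<s<\frac12$ and $0<q<2s(1-s)$. There is $C=C(s,q)$ with the following property whenever $sn$, $qn/2$, and $n/2$ are integers. Every $A\subseteq\{0,1\}^n$ with $|A|\le\binom n{sn}$ contains at most $C$ times as many pairs at distance $qn$ as the Hamming sphere of radius $sn$.
\end{cor}
\begin{IEEEproof}
We may assume $|A|=\binom n{sn}$. Let $T$ be the DSBS with crossover probability $q$. The formula of \cite{Yu}, restated in \cite[Section III-C]{YAC}, gives
\[
F:=F^*(h(s),h(s))=H\big(s-\tfrac q2,\tfrac q2,\tfrac q2,1-s-\tfrac q2\big)=h(q)+qh(\tfrac12)+(1-q)h\Big(\frac{s-q/2}{1-q}\Big).
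\]
Here $F<2h(s)$ because $q\ne2s(1-s)$, and $F<h(s)+h(q)$ by strict concavity of $h$. So $(h(s),h(s))\in\cO$. By Stirling's formula, the sphere has $\asymp n^{-3/2}e^{nF}$ pairs at distance $qn$.

Let $\mathbf z$ be uniform on $\mathbb{F}_2^n$ and put $A_{\mathbf z}:=(A+\mathbf z)\cap\cT_{T_X}$. Fix $\bx,\by\in A$ that differ on a set $D$ of size $qn$. The pair $(\bx+\mathbf z,\by+\mathbf z)$ is an edge exactly when $\bx+\mathbf z$ is balanced on both $D$ and $D^c$. This has probability $\asymp1/n$. Condition on this event.

For $\bx'\in A$ let $V:=\mathrm{supp}(\bx+\bx')$. Then $\bx'+\mathbf z\in A_{\mathbf z}$ requires that $\bx+\mathbf z$ have $|V|/2$ ones in $V$. This count is a sum of two independent hypergeometric variables. One of them has variance at least $cn$, unless $V$ is within distance $\epsilon n$ of $\emptyset$, $D$, $D^c$, or $[n]$. For small $\epsilon$ there are fewer than $|A|/\sqrt n$ such exceptional $\bx'$. Every other $\bx'$ contributes with probability $O(n^{-1/2})$. By Markov's inequality, with conditional probability at least $\frac12$,
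\[
|A_{\mathbf z}|\le M:=\lceil C|A|/\sqrt n\rceil\asymp e^{nh(s)}/n.
\]
Summing over $(\bx,\by)$ shows that $A$ has at most $CnM^2\Gamma_n(M,M)$ pairs at distance $qn$. By \eqref{eq:main}, this is $\asymp n^{-3/2}e^{nF}$.
\end{IEEEproof}

\section{A Brascamp--Lieb Inequality for Indicator Functions}

For $\kappa>0$, call $(\lambda,\mu,K)$ \emph{$\kappa$-admissible} if $K$ vanishes off $\cE$ and
\[
\lambda,\mu\le1-\kappa,\qquad\lambda+\mu\ge1+\kappa,\qquad\kappa\le K\le1/\kappa\text{ on }\cE,\qquad\|K\|_{\lambda,\mu}\le1.
\]
Tensorization gives $\langle f,K^{\otimes n}g\rangle\le\|f\|_{1/\lambda}\|g\|_{1/\mu}$. The following theorem, proved in Appendix \ref{app:BL}, gains a power of $n$ when $f$ is the indicator of a sparse subset of a type class.

\begin{thm}\label{thm:BL}
Let $(\lambda,\mu,K)$ be $\kappa$-admissible, and let $P$ be an $n$-type on $\cX$ with $\min P\ge\kappa$. Let $A\subseteq\cT_P$ satisfy $|A|\le e^{n(H_P(X|J)-\kappa)}$. Then, for all $g:\cY^n\to[0,\infty)$,
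\[
\langle1_A,K^{\otimes n}g\rangle\le Cn^{-(1-\lambda)a/2}|A|^\lambda\|g\|_{1/\mu},
\]
where $C$ depends only on $\cE$ and $\kappa$.
\end{thm}

\begin{rem}
The single-letter inequality usually has several optimizers, and a near-optimal pair could choose among them adaptively as the coordinates are revealed. The proof shows that an extremal pair has a spectral gap, which limits this adaptivity. Any improvement in the power of $n$ would, through Appendix \ref{app:exp}, contradict the lower bound in \eqref{eq:main}.
\end{rem}

\section{Concluding Remarks}
We have not determined $\Gamma_n$ up to a constant factor on the curves that separate the regions. On the curves inside $\cR^{**}$, Theorem \ref{thm:steps} leaves a power of $\log n$. On the boundaries of $\cR^{**}$, $\cD_1$, and $\cD_2$, the power of $n$ is itself open. It would be interesting to describe the transitions across these curves and to find the leading constants. The minimal density and the independent-set rate region, both raised in \cite{YAC}, are not addressed here.

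\appendices

\section{Auxiliary Lemmas}\label{app:lem}

For $\lambda,\mu\in(0,1]$ with $\lambda+\mu\ge1$, we use two standard inequalities:
\begin{equation}\label{eq:tensor}
\|K\otimes K'\|_{\lambda,\mu}\le\|K\|_{\lambda,\mu}\|K'\|_{\lambda,\mu},\qquad
\sum_tu_t^\lambda v_t^\mu\le\Big(\sum_tu_t\Big)^\lambda\Big(\sum_tv_t\Big)^\mu.
\end{equation}
The first holds for complex matrices, by Minkowski's inequality \cite[Lemma 2]{Beckner}. The second holds for $u_t,v_t\ge0$, by H\"older's inequality. Also, if $\gamma_1,\dots,\gamma_j\in\mathbb{Z}^{\cE}$ are linearly independent, the angles $\langle\theta,\gamma_l\rangle$ are independent and uniform modulo $2\pi$. Hence
\begin{equation}\label{eq:torus}
\int\exp\Big(-cn\sum_{l=1}^j\tor{\langle\theta,\gamma_l\rangle}^2\Big)\,d\theta\le Cn^{-j/2}.
\end{equation}

\begin{lem}\label{lem:phase}
Let $K\ge0$ vanish off $\cE$, let $f,g$ be complex, and put $\Pi(x,y):=|f(x)|K(x,y)|g(y)|$. For all $\theta\in\mathbb{R}^{\cE}$,
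\[
\Big|\sum_{(x,y)\in\cE}f(x)K(x,y)e^{\mathrm i\theta(x,y)}g(y)\Big|\le\sum_{\cE}\Pi-c\sum_{\text{cycles }\gamma}\tor{\langle\theta,\gamma\rangle}^2\min_{e\in\gamma}\Pi(e).
\]
\end{lem}
\begin{IEEEproof}
The left side equals $\sum\Pi\cos\psi$, where $\psi(x,y)=\theta(x,y)+u(x)+v(y)$ for some real $u,v$. For each cycle, $\langle\psi,\gamma\rangle=\langle\theta,\gamma\rangle$. So some edge $e\in\gamma$ has $\tor{\psi(e)}\ge\tor{\langle\theta,\gamma\rangle}/|\cE|$. Use $1-\cos t\ge c\tor t^2$ and average over the cycles.
\end{IEEEproof}

Now let $(\lambda,\mu,K)$ be $\kappa$-admissible. For distributions $\alpha$ on $\cX_\sigma$ and $\beta$ on $\cY_\sigma$, put
\[
\Pi_{\alpha\beta}(x,y):=\alpha(x)^\lambda K(x,y)\beta(y)^\mu,\qquad
\Psi(\alpha):=(K^\top\alpha^\lambda)^{1/(1-\mu)},\qquad
\Psi'(\beta):=(K\beta^\mu)^{1/(1-\lambda)}.
\]
All three have total mass at most $1$. Let $s$ denote the mass of $\Pi_{\alpha\beta}$, and write $D(Q\|\Pi):=\sum Q\log(Q/\Pi)$.

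\begin{lem}\label{lem:single}
There is $c_0>0$ such that the following hold for every distribution $Q$ on $\cE_\sigma$.
\begin{enumerate}
\item $\|\beta-\Psi(\alpha)\|^2+\|\alpha-\Psi'(\beta)\|^2\le C(1-s)$.
\item $\|Q-\Pi_{\alpha\beta}\|^2+(1-s)\le CD(Q\|\Pi_{\alpha\beta})$.
\item If $1-s\le c_0$, then $\Pi_{\alpha\beta}\ge c_0$ on $\cE_\sigma$. If $D(Q\|\Pi_{\alpha\beta})\le c_0$, then $Q\ge c_0$ on $\cE_\sigma$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For $u,v\ge0$ we have
\[
(1-\mu)u+\mu v-u^{1-\mu}v^\mu\ge\min(\mu,1-\mu)(\sqrt u-\sqrt v)^2.
\]
When $\mu\le\frac12$, this is the weighted AM--GM inequality $(1-2\mu)u+2\mu\sqrt{uv}\ge u^{1-\mu}v^\mu$, and the other case is symmetric. Sum it over $y$ with $u=\Psi(\alpha)(y)$ and $v=\beta(y)$, and note that $s=\sum\Psi(\alpha)^{1-\mu}\beta^\mu$. This gives $1-s\ge c\|\sqrt{\Psi(\alpha)}-\sqrt\beta\|_2^2\ge c\|\Psi(\alpha)-\beta\|^2$. By symmetry, 1) follows.

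Statement 2) follows from $D(Q\|\Pi_{\alpha\beta})=D(Q\|\Pi_{\alpha\beta}/s)-\log s$ and Pinsker's inequality.

For 3), some letter has $\alpha(x)\ge1/|\cX|$. If $\alpha(x)\ge t$ and $(x,y)\in\cE$, then 1) gives $\beta(y)\ge(\kappa t^\lambda)^{1/(1-\mu)}-C\sqrt{1-s}$. A similar bound passes from $\beta$ to $\alpha$. When $1-s$ is small, these bounds propagate through the connected component. The claim about $Q$ then follows from 2).
\end{IEEEproof}

For the next lemma, let $\nu_i$, $i\in U$, be distributions on $\cX_{\sigma_i}$ with all values at least $\kappa$. A \emph{group} is a set of $k+2$ indices. It consists of one index for each component, together with a pair $i,i'$ such that $\sigma_i=\sigma_{i'}$ and $\|\nu_i-\nu_{i'}\|\ge\kappa$.

\begin{lem}\label{lem:count}
Suppose $U$ contains $N$ disjoint groups, and let $\nu_U:=\prod_{i\in U}\nu_i$. For every $t>0$, each type class contains at most $C(1+N)^{-a/2}/t$ sequences $\bx$ with $\nu_U(\bx)\ge t$.
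\end{lem}
\begin{IEEEproof}
Draw $X_i\sim\nu_i$ independently. Omit one letter from each $\cX_\sigma$. Let $\xi_i\in\mathbb{R}^a$ list $\log\nu_i(X_i)$ and the indicators $1\{X_i=x\}$ of the other letters. A linear functional of $\xi_i$ has the form $u(X_i)+r\log\nu_i(X_i)$, where $u$ vanishes on the omitted letters.

Suppose this functional has variance at most $\epsilon^2$ for every index of a group. Then its oscillation on $\cX_{\sigma_i}$ is at most $C\epsilon$ for each of them. Subtracting the functionals for the pair $i,i'$ gives $|r|\le C\epsilon$, and then $\|u\|\le C\epsilon$. So the covariance matrices in a group sum to at least $c$ times the identity.

The $\xi_i$ are bounded. Hence the characteristic function of $\sum_i\xi_i$ has modulus at most $e^{-cN\|z\|_2^2}$ at every $z$ in a fixed ball about $0$. Esseen's inequality \cite{Esseen} bounds the probability of any unit cube by a constant times the integral of this modulus over the ball. That probability is therefore at most $C(1+N)^{-a/2}$. So a type class has at most $C(1+N)^{-a/2}e^{-l}/t$ sequences with $e^lt\le\nu_U(\bx)<e^{l+1}t$. Sum over $l\ge0$.
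\end{IEEEproof}

\begin{lem}\label{lem:dual}
For every compact subset of $\cO$ there is $\kappa>0$ such that each of its points $(R_1,R_2)$ has the following properties.
\begin{enumerate}
\item There is a $\kappa$-admissible triple with $F^*(R_1,R_2)=\lambda R_1+\mu R_2-\langle T,\log K\rangle$.
\item Every optimal $W$ has $H(X|W)=R_1$ and $H(Y|W)=R_2$. Each $P_w:=P_{XY|W=w}$ is supported in one component and equals $\Pi_{\alpha_w\beta_w}$, where $\alpha_w,\beta_w$ are its marginals.
\item $R_1\le H(X|J)-\kappa$ and $R_2\le H(Y|J)-\kappa$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $F(Q,r_1,r_2)$ be $F^*(r_1,r_2)$ computed for a distribution $Q$ on $\cE$. By time sharing, $F$ is jointly concave. The point $(T,R_1,R_2)$ is in the relative interior of its domain. So there is a supporting hyperplane
\[
F(Q,r_1,r_2)\le\lambda r_1+\mu r_2-\langle Q,\log K\rangle,
\]
with equality at that point and with $\lambda,\mu\in[0,1]$. Its constant term is absorbed in $K$. Over a compact set of rates, these hyperplanes form a compact set. It thus suffices to prove the strict inequalities pointwise.

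Taking $W$ constant gives
\[
\delta(Q):=\lambda H(Q_X)+\mu H(Q_Y)-H(Q)-\langle Q,\log K\rangle\ge0\quad\text{for all }Q.
\]
For an optimal $W$,
\begin{equation}\label{eq:slack}
\E\,\delta(P_W)+\lambda(R_1-H(X|W))+\mu(R_2-H(Y|W))=0,
\end{equation}
so all three terms vanish. Here $\E\,\delta(P_W)$ is the average of $\delta(P_w)$. The inequality $\delta(T)\ge0$ reads
\[
F^*\ge\lambda(R_1+H(Y|X))+\mu(R_2+H(X|Y))+(1-\lambda-\mu)H(X,Y).
\]
On $\cO$, each of the three weighted quantities exceeds $F^*$. Hence $\lambda+\mu>1$. In particular $\lambda,\mu>0$, and \eqref{eq:slack} gives $H(X|W)=R_1$ and $H(Y|W)=R_2$.

If $\lambda=1$, then
\[
0\le\sum_x\alpha_w(x)\,\delta\big(P_w(\cdot\,|X=x)\big)=\delta(P_w)-\mu I_{P_w}(X;Y).
\]
This forces $X\leftrightarrow W\leftrightarrow Y$ and $F^*=R_1+R_2$, which is excluded. So $\lambda<1$, and likewise $\mu<1$.

Let $f,g\ge0$ satisfy $\|f\|_{1/\lambda}=\|g\|_{1/\mu}=1$ and $s:=\langle f,Kg\rangle>0$. Put $Q:=fKg/s$. Gibbs' inequality gives
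\[
\log s=H(Q)+\langle Q,\log K\rangle+\E_Q\log f(X)+\E_Q\log g(Y)\le-\delta(Q)\le0.
\]
This proves 1).

Next, $\delta(Q)=\sum_\sigma Q(\cE_\sigma)\delta(Q(\cdot\,|\cE_\sigma))+(\lambda+\mu-1)H_Q(J)$. So $P_w$ is supported in one component. Since $0=\delta(P_w)=D(P_w\|\Pi_{\alpha_w\beta_w})$, Lemma \ref{lem:single} gives 2), and also $\beta_w=\Psi(\alpha_w)$.

As $W$ determines $J$, we have $R_1\le H(X|J)$. In case of equality, $\alpha_w$ depends only on the component of $P_w$, and hence so does $P_w$. Then $F^*=H(X,Y|J)=R_1+H(Y|X)$, which is excluded. By symmetry, 3) follows.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:steps}}\label{app:steps}

\emph{Lower bound:} Fix $W$ with $X\leftrightarrow W\leftrightarrow Y$. We construct $A,B$ such that
\begin{equation}\label{eq:steplow}
|A|\ge n^{-C}e^{nH(X|W)},\qquad|B|\ge n^{-C}e^{nH(Y|W)},\qquad e(A,B)\ge cn^{-\rk(W)/2}|A||B|.
\end{equation}
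Round $nP_{WXY}$ to an integer array $\xi$ with the same support and with $XY$-marginal $nT$, changing each entry by at most $1$. Fix $\bw$ whose letter counts are the $W$-marginal of $\xi$. Let $A$ and $B$ be the conditional type classes given $\bw$ prescribed by the $WX$- and $WY$-marginals of $\xi$. The size bounds are standard.

Let the rectangle of $w$ have dimensions $s_w\times t_w$, and put $r:=\sum_w(s_w-1)(t_w-1)$. The integer arrays on the support of $\xi$ with zero $WX$- and $WY$-marginals form a lattice of rank $r$. Summation over $w$ maps it onto a lattice of rank $\rk(W)$. The kernel thus contains at least $cn^{(r-\rk(W))/2}$ arrays $\xi'$ of norm at most $\sqrt n$.

For each such $\xi'$, all pairs $(\bx,\by)$ for which $(\bw,\bx,\by)$ has counts $\xi+\xi'$ are edges of $A\times B$. For each $w$, these counts form a table within $O(\sqrt n)$ of the product table with the same margins. By Stirling's formula, these pairs make up a fraction at least $cn^{-r/2}$ of $A\times B$. This proves \eqref{eq:steplow}.

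\emph{Upper bound:} Suppose $j\ge1$, the squares span a space of dimension at least $j$, and $(r_1,r_2)\in[0,\infty)^2\setminus\cR^{(j-1)}$. We prove
\begin{equation}\label{eq:stepup}
e(A,B)\le Cn^{-j/2}|A||B|\qquad\text{whenever }|A|\ge e^{nr_1},\ |B|\ge e^{nr_2}.
\end{equation}

Call a set $\cG$ of squares \emph{thin} if its span has dimension less than $j$. For distributions $\alpha$ on $\cX$ and $\beta$ on $\cY$, define
\[
v_\cG(\alpha,\beta):=(\alpha\otimes\beta)(\cE^c)+\sum_{\text{squares }\gamma\notin\cG}\ \min_{e\in\gamma}(\alpha\otimes\beta)(e).
\]
For thin $\cG$, consider the convex hull of the points $(\alpha\otimes\beta,H(\alpha),H(\beta))$ with $v_\cG(\alpha,\beta)=0$. It is compact. It misses $\{T\}\times[r_1,\infty)\times[r_2,\infty)$, since a common point would give a $W$ showing that $(r_1,r_2)\in\cR^{(j-1)}$. By separation, there are $\phi_\cG\in\mathbb{R}^{\cE}$ and $p_\cG,q_\cG\ge0$ such that
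\[
u_\cG(\alpha,\beta):=\langle\phi_\cG,\alpha\otimes\beta-T\rangle+p_\cG(H(\alpha)-r_1)+q_\cG(H(\beta)-r_2)
\]
is at most $-2$ wherever $v_\cG=0$. By compactness, $u_\cG\le-1+Cv_\cG$ everywhere.

For $\zeta\in\mathbb{C}^{\cE}$, let $K_\zeta$ equal $e^\zeta$ on $\cE$ and $0$ elsewhere. Put
\[
\Phi(\zeta):=e^{-n\langle T,\zeta\rangle}\langle1_A,K_\zeta^{\otimes n}1_B\rangle.
\]
This is a Laurent polynomial in the variables $e^{\zeta(x,y)}$ with constant term $e(A,B)$. For any smooth periodic map $\tau(\theta)\in\mathbb{R}^{\cE}$, we may deform the torus of integration, because a holomorphic form of top degree is closed. This gives
\[
e(A,B)=\int\Phi(\tau(\theta)+\mathrm i\theta)\det(\mathrm{Id}-\mathrm i\nabla\tau(\theta))\,d\theta.
\]
By mollification, every periodic $\tau$ with Lipschitz constant at most $C$ therefore satisfies
\begin{equation}\label{eq:contour}
e(A,B)\le C\int|\Phi(\tau(\theta)+\mathrm i\theta)|\,d\theta.
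\end{equation}

We let both the contour and the norm depend on $\theta$. Put $\omega_\cG:=\min\tor{\langle\theta,\gamma\rangle}^2$, where the minimum is over squares $\gamma\notin\cG$. With sums over thin $\cG$ and a small constant $\epsilon>0$, set
\[
\omega:=\sum\omega_\cG,\qquad\tau:=\epsilon\sum\omega_\cG\phi_\cG,\qquad
1-\lambda:=\epsilon\sum\omega_\cG p_\cG,\qquad1-\mu:=\epsilon\sum\omega_\cG q_\cG.
\]
Then $\tau$ is Lipschitz in $\theta$, $\|\tau\|\le1$, and $\lambda,\mu\in[\frac12,1]$.

Let $\zeta=\tau+\mathrm i\theta$, and let $f,g$ be complex with $|f|=\alpha$ and $|g|=\beta$ probability vectors. Jensen's inequality gives $\|f\|_{1/\lambda}\ge e^{-(1-\lambda)H(\alpha)}$ and $\|g\|_{1/\mu}\ge e^{-(1-\mu)H(\beta)}$. Since $\omega$ is bounded, Lemma \ref{lem:phase} and the expansion of $e^\tau$ give
\[
\Big|\sum fK_\zeta g\Big|\le1+\langle\tau,\alpha\otimes\beta\rangle+C\epsilon^2\omega-c\sum\omega_\cG v_\cG(\alpha,\beta).
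\]
Using $\log t\le t-1$, we obtain for small $\epsilon$ that
\[
\log\|K_\zeta\|_{\lambda,\mu}-\langle T,\tau\rangle-(1-\lambda)r_1-(1-\mu)r_2
\le\max_{\alpha,\beta}\sum\omega_\cG\big(\epsilon u_\cG-cv_\cG+C\epsilon^2\big)\le-\frac{\epsilon\omega}2.
\]
By \eqref{eq:tensor},
\[
|\Phi(\zeta)|\le e^{-n\langle T,\tau\rangle}\|K_\zeta\|_{\lambda,\mu}^n|A|^\lambda|B|^\mu\le e^{-n\epsilon\omega/2}|A||B|.
\]

Given $\theta$, order the squares by increasing $\tor{\langle\theta,\gamma\rangle}$, and let $\cG$ be the longest thin initial segment. The next square and $j-1$ members of $\cG$ are linearly independent, and all of them have $\tor{\langle\theta,\gamma\rangle}^2\le\omega_\cG\le\omega$. So $e^{-n\epsilon\omega/2}$ is bounded by a finite sum of integrands of the form \eqref{eq:torus}. Together with \eqref{eq:contour}, this proves \eqref{eq:stepup}.

\emph{Conclusion:} If $j\ge1$ and $\cR^{(j)}\ne\cR^{(j-1)}$, the squares span dimension at least $j$, so \eqref{eq:stepup} applies. For $j=0$ the upper bounds are trivial. Each point in 1) has a neighborhood lying strictly below a point of $\cR^{(j)}$ and above a point outside $\cR^{(j-1)}$. So 1) follows from \eqref{eq:steplow}, \eqref{eq:stepup}, monotonicity, and compactness.

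The upper bound in 2) is \eqref{eq:stepup}. For the lower bound, split the coordinates into parts of lengths $n-m$ and $m$, both valid lengths for $T$, where $m$ is about a large constant times $\log n$. On the first part, use \eqref{eq:steplow} with $\rk(W)\le j$ and rates at least $(R_1,R_2)$. On the second, use it with a $W$ whose two rates are strictly larger than $R_1,R_2$. The product sets are large enough, and their density is at least $cn^{-j/2}m^{-d/2}$.

Statement 3) is \eqref{eq:stepup} with $j=1$ if there is a square. Otherwise $\cR^*=\cR^{**}$, and 3) follows from \eqref{eq:old}.

\section{Proof of Theorem \ref{thm:BL}}\label{app:BL}

\emph{Step 1: An extremal pair has a spectral gap.}
By the second inequality in \eqref{eq:tensor}, we may assume that all members of $A$ have the same sequence of components $(\sigma_1,\dots,\sigma_n)$. Choose a nonempty subset of $A$ and a function $g$ that jointly maximize the ratio
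\[
\langle1_A,K^{\otimes n}g\rangle\big/\big(|A|^\lambda\|g\|_{1/\mu}\big).
\]
Rename this subset $A$, normalize $\|g\|_{1/\mu}=1$, and denote the maximum by $e^{-\Lambda}$. We must prove
\[
\Lambda\ge\tfrac12(1-\lambda)a\log n-C.
\]
Since $\Lambda\ge0$, we may assume that $n$ is large. We may also assume $\Lambda\le a\log n$.

Let $(\bX,\bY)$ have law proportional to $1_A(\bx)K^{\otimes n}(\bx,\by)g(\by)$, and write $Z_i:=(X_i,Y_i)$. By the case of equality in H\"older's inequality, $\bY$ has law $g^{1/\mu}$. For $S\subseteq[n]$ define
\begin{align*}
\Delta(S)&:=\lambda H(X_S)+\mu H(Y_S)-H(Z_S)-\sum_{i\in S}\E\log K(Z_i),\\
\TC(S)&:=\sum_{i\in S}H(Z_i)-H(Z_S).
\end{align*}
Computing $H(\bX,\bY)$ from its law gives
\begin{equation}\label{eq:Lambda}
\Lambda=\Delta([n])+\lambda\Theta,\qquad\Theta:=\log|A|-H(\bX)\ge0.
\end{equation}

Let $A'\subseteq A$ and $B'\subseteq\cY^n$, and put $t:=|A'|/|A|$ and $p:=\mathbb{P}(\bY\in B')$. Maximality, applied to $(A',g1_{B'})$, gives $\mathbb{P}(\bX\in A',\bY\in B')\le t^\lambda p^\mu$. The same holds for the complements. With $r:=\mu/(1-\lambda)\ge1+\kappa$, H\"older's inequality yields
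\[
\mathbb{P}\big(1_{A'}(\bX)=1_{B'}(\bY)\big)\le\big(p^r+(1-p)^r\big)^{1-\lambda}\le1-c\min(p,1-p).
\]
We now follow the usual proof of Cheeger's inequality. Let $u=u(\bX)$ and $v=v(\bY)$ be real, and subtract a median of $v$ from both. Apply the last bound to the level sets of $u|u|$ and $v|v|$, and integrate over the level. This gives
\[
c\,\E v^2\le\E\big|u|u|-v|v|\big|\le\E(u-v)^2+2\big(\E(u-v)^2\,\E v^2\big)^{1/2}.
\]
Consequently,
\begin{equation}\label{eq:gap}
\Var\,u(\bX)+\Var\,v(\bY)\le C\,\E\big(u(\bX)-v(\bY)\big)^2.
\end{equation}

\emph{Step 2: The deficit controls the total correlation.}
Let $\pi_i$ be the law of $Z_i$ and $\nu_i$ the law of $X_i$. Call $i$ \emph{good} if $\pi_i\ge c_0/2$ on $\cE_{\sigma_i}$, and \emph{bad} otherwise. Fix $S$ and $i\notin S$, and consider the random distributions
\[
Q:=P_{Z_i|Z_S},\qquad\alpha:=P_{X_i|X_S},\qquad\beta:=P_{Y_i|Y_S}.
\]
Then
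\[
\epsilon:=\Delta(S\cup\{i\})-\Delta(S)=\E\,D(Q\|\Pi_{\alpha\beta})\ge0.
\]
We claim that
\begin{equation}\label{eq:stab}
\TC(S\cup\{i\})-\TC(S)=I(Z_i;Z_S)\le C\epsilon,\qquad\text{and}\quad\epsilon>c_0/2\text{ if $i$ is bad}.
\end{equation}
If $\epsilon\le c_0/2$, then Markov's inequality and Lemma \ref{lem:single} give $Q\ge c_0$ with probability at least $\frac12$. As $\pi_i=\E Q$, the index $i$ is good. This proves the second assertion, and the first follows for bad $i$ because $I(Z_i;Z_S)\le\log|\cE|$.

Let $i$ be good. By Lemma \ref{lem:single},
\[
\E\|\beta-\Psi(\alpha)\|^2+\E\|\alpha-\Psi'(\beta)\|^2+\E\|Q-\Pi_{\alpha\beta}\|^2\le C\epsilon.
\]
Now $\alpha$ is a function of $\bX$ and $\beta$ is a function of $\bY$. Applying \eqref{eq:gap} to each entry gives
\[
\E\|\alpha-\E\alpha\|^2+\E\|\beta-\E\beta\|^2\le C\epsilon.
\]
The means $\E\alpha$ and $\E\beta$ are the marginals of $\pi_i$, so they are bounded below. Since $|t^\lambda-t_0^\lambda|\le t_0^{\lambda-1}|t-t_0|$ for $t\ge0$ and $t_0>0$, it follows that $\E\|Q-\Pi_{\E\alpha,\E\beta}\|^2\le C\epsilon$. Hence $\E\|Q-\pi_i\|^2\le C\epsilon$. Finally, $I(Z_i;Z_S)\le\E\chi^2(Q\|\pi_i)\le C\epsilon$. This proves \eqref{eq:stab}.

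\emph{Step 3: There are many groups.}
By \eqref{eq:Lambda} and \eqref{eq:stab}, there are $O(\log n)$ bad indices and $\TC([n])=O(\log n)$. By data processing, $\sum_iH(X_i)\le H(\bX)+\TC([n])\le\log|A|+O(\log n)$. The average of $\nu_i$ over $\{i:\sigma_i=\sigma\}$ is $P(\cdot\,|\sigma)$, the conditional law of $P$ on $\cX_\sigma$. Therefore
\[
\sum_iD\big(\nu_i\|P(\cdot\,|\sigma_i)\big)=nH_P(X|J)-\sum_iH(X_i)\ge\kappa n-O(\log n).
\]
Since $P\ge\kappa$, some $\sigma$ and $x$ satisfy $\sum_{i:\sigma_i=\sigma}|\nu_i(x)-P(x|\sigma)|\ge cn$. The signed differences sum to zero. So at least $cn$ of them exceed $c$, and at least $cn$ are below $-c$. Also, each component occurs at least $\kappa n$ times. We can thus fix $N_0\ge cn$ disjoint groups of good indices, in the sense of Lemma \ref{lem:count} with a smaller constant in place of $\kappa$.

\emph{Step 4: An inequality at one scale.}
Let $U$ be a set of good indices containing $N$ of these groups, and let $S:=U^c$. For a family $\xi=(\xi_i)_{i\in U}$ put
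\[
\gap(\xi):=\sum_{i\in U}H(\xi_i)-H(\xi_U|Z_S)\ge0.
\]
Using $\Delta(\{i\})\ge0$ for $i\in U$, and the fact that conditioning reduces entropy, we get
\[
\Delta([n])-\Delta(S)\ge\gap(Z)-\lambda\gap(X)-\mu\gap(Y).
\]
For $i\in U$, let $V_i$ be $X_i$ or $Y_i$, as decided by an independent fair coin. Since the alphabets are disjoint, $V_i$ reveals the coin. For fixed outcomes of the coins,
\begin{align*}
H(V_U|Z_S)&\le I(X_U;Y_U|Z_S)+H(V_U|X_U,Z_S)+H(V_U|Y_U,Z_S)\\
&\le I(X_U;Y_U|Z_S)+\sum_{i\in U}\big[H(Z_i)+H(V_i)-H(X_i)-H(Y_i)\big].
\end{align*}
The second line holds because the bracket equals $H(V_i|X_i)+H(V_i|Y_i)$. Averaging over the coins gives $\gap(Z)+\gap(V)\ge\gap(X)+\gap(Y)$. Hence
\begin{equation}\label{eq:scale}
\Delta([n])\ge\Delta(S)+(1-\lambda)\gap(X)-\gap(V).
\end{equation}

We first bound $\gap(V)$. There is a constant $\eta\in(0,1)$ such that, for good $i$ and every distribution $Q$ on $\cE_{\sigma_i}$,
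\begin{equation}\label{eq:sdpi}
\tfrac12D(Q_X\|\pi_{i,X})+\tfrac12D(Q_Y\|\pi_{i,Y})\le(1-\eta)D(Q\|\pi_i).
\end{equation}
This is a strong data processing inequality in the sense of \cite{AG}, and we verify that $\eta$ is uniform. Let $\varphi:=\sqrt{Q/\pi_i}$. Relative entropy dominates the variance of the square root of the density. Applying this conditionally,
\[
2D(Q\|\pi_i)-D(Q_X\|\pi_{i,X})-D(Q_Y\|\pi_{i,Y})\ge\E_{\pi_i}\big[\Var(\varphi|X)+\Var(\varphi|Y)\big]\ge c\,\osc(\varphi)^2.
\]
The last step uses connectedness. Also $D(Q\|\pi_i)\le\E_{\pi_i}(\varphi^2-1)^2\le C\osc(\varphi)^2$. This proves \eqref{eq:sdpi}.

The total correlation of the family $((Z_i)_{i\in S},(V_i)_{i\in U})$ is $\TC(S)+\gap(V)$. One index at a time, replace $V_i$ by a copy of $Z_i$ that is erased with probability $\eta$, independently of everything else. If $O$ denotes the other current members of the family, the total correlation changes by $(1-\eta)I(Z_i;O)-I(V_i;O)$. By \eqref{eq:sdpi}, this is nonnegative. Let $U'\subseteq U$ be the random set of erased indices. Then \eqref{eq:stab} gives a constant $C_1$ with
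\begin{equation}\label{eq:gV}
\gap(V)\le\E\,\TC(U'^c)-\TC(S)\le C_1\big(\E\,\Delta(U'^c)-\Delta(S)\big).
\end{equation}

We next bound $\gap(X)$, which is at least $\E\,D(P_{X_U|X_S}\|\nu_U)$. Fix a value $\bx_S$ and let $Q$ be the conditional law of $X_U$. The extensions of $\bx_S$ to a member of $A$ lie in one type class. Let there be $M$ of them, and list them in decreasing order of $\nu_U$. By Lemma \ref{lem:count}, the extension in position $r$ satisfies
\[
-\log\nu_U\ge\log r+\tfrac a2\log(1+N)-C.
\]
Let $\vartheta:=\log M-H(Q)$, the relative entropy of $Q$ from the uniform law on the extensions. The Gibbs variational inequality gives
\[
(1-\lambda)\E_Q\log\frac Mr\le\vartheta+\log\Big(\frac1M\sum_{r=1}^M\Big(\frac Mr\Big)^{1-\lambda}\Big)\le\vartheta+\log\frac1\lambda.
\]
Hence $(1-\lambda)D(Q\|\nu_U)\ge\frac12(1-\lambda)a\log(1+N)-\lambda\vartheta-C$. The chain rule for relative entropy from the uniform law on $A$ gives $\E\vartheta\le\Theta$. Combining this with \eqref{eq:Lambda}, \eqref{eq:scale}, and \eqref{eq:gV}, we obtain
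\begin{equation}\label{eq:onescale}
\Lambda\ge(1+C_1)\Delta(U^c)-C_1\E\,\Delta(U'^c)+\tfrac12(1-\lambda)a\log(1+N)-C.
\end{equation}

\emph{Step 5: Summing over scales.}
Let $U_0$ be the set of all good indices. Form $U_{t+1}$ by keeping each element of $U_t$ independently with probability $\eta$. Put $\psi_t:=\E\,\Delta(U_t^c)\in[0,\Lambda]$. The number $N_t$ of groups inside $U_t$ is binomial with parameters $N_0$ and $p_t:=\eta^{(k+2)t}$. Since $\E(1+N_t)^{-1}\le1/(N_0p_t)$, Jensen's inequality gives $\E\log(1+N_t)\ge\log n-C(t+1)$. So \eqref{eq:onescale} yields, for every $t\ge0$,
\[
\Lambda\ge(1+C_1)\psi_t-C_1\psi_{t+1}+\tfrac12(1-\lambda)a\log n-C(t+1).
\]
Average these inequalities with weights $(1-\rho)\rho^t$, where $\rho:=C_1/(1+C_1)$. The terms in $\psi$ telescope to $\psi_0\ge0$, and the terms $C(t+1)$ average to a constant. This proves the theorem.

\section{Proof of Theorem \ref{thm:exp}}\label{app:exp}

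For Statement 1), put
\[
R_1':=R_1+\frac{a\log n}{2n},\qquad R_2':=R_2+\frac{b\log n}{2n},\qquad F:=F^*(R_1',R_2').
\]
For large $n$, the point $(R_1',R_2')$ stays in a compact subset of $\cO$. Let $(\lambda,\mu,K)$ be given by Lemma \ref{lem:dual} at this point. The claim \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
M_1M_2\Gamma_n(M_1,M_2)\asymp n^{-(d+a+b)/2}e^{nF}.
\end{equation}

\emph{Upper bound:} By Lemma \ref{lem:dual}, it suffices to prove
\begin{equation}\label{eq:upper}
e(A,B)\,e^{n\langle T,\log K\rangle}\le Cn^{-[d+(1-\lambda)a+(1-\mu)b]/2}|A|^\lambda|B|^\mu
\end{equation}
for $|A|\le e^{n(H(X|J)-\kappa)}$ and $|B|\le e^{n(H(Y|J)-\kappa)}$. We will obtain the three powers of $n$ from three disjoint sets of coordinates.

The two ends of an edge have the same sequence of components. So by \eqref{eq:tensor} we may assume that this sequence $(\sigma_i)$ is common to all of $A$ and $B$. Split $[n]$ at random into $r$ blocks of nearly equal size, where $r$ is a large constant. Discard every sequence whose type on some block is farther than a small constant $\epsilon$ from $T_X$ or $T_Y$, as appropriate. Each sequence is discarded with probability $o(1)$. We can thus fix a partition for which at least half of the edges remain.

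A \emph{fiber} of a set along a block is a maximal nonempty subset whose members agree outside that block. Suppose all fibers of a nonempty set along each of $l$ blocks have more than $t$ elements. By induction on $l$, the set has more than $t^l$ elements. Hence $B$ can be exhausted by repeatedly removing, from what is left, a fiber of size at most $|B|^{1/r}$. Sorting the removed fibers by block splits $B$ into $r$ parts, each having small fibers along one block. Keep the part with the most edges, and call its block $S$. Treat $A$ in the same way using the other $r-1$ blocks, and call the resulting block $U$.

A constant fraction of the edges remains. The fibers of $A$ along $U$ now have size at most $\exp\{n(H(X|J)-\kappa)/(r-1)\}$, and each lies in one type class on $U$. For $r$ large and $\epsilon$ small, they satisfy the hypotheses of Theorem \ref{thm:BL} with a smaller $\kappa$. The same is true of the fibers of $B$ along $S$, with the roles of $X$ and $Y$ exchanged. Let $V:=[n]\setminus(U\cup S)$. Each component occurs at least $cn$ times in $V$.

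Let $K_{\theta,\sigma}$ be the restriction of $Ke^{\mathrm i\theta}$ to $\cX_\sigma\times\cY_\sigma$, and write $K_\theta^V:=\bigotimes_{i\in V}K_{\theta,\sigma_i}$, and similarly for other index sets. By Fourier inversion,
\begin{equation}\label{eq:fourier}
e(A,B)\,e^{n\langle T,\log K\rangle}\le\int\big|\langle1_A,K_\theta^{[n]}1_B\rangle\big|\,d\theta.
\end{equation}
Define
\[
f(\by_U,\bx_V,\bx_S):=\sum_{\bx_U}1_A(\bx)K_\theta^U(\bx_U,\by_U),\qquad
g(\by_U,\by_V,\bx_S):=\sum_{\by_S}K_\theta^S(\bx_S,\by_S)1_B(\by).
\]
Put $p:=1/\lambda$ and $q:=1/\mu$, with conjugate exponents $p',q'$. Then $p\le q'$ and $q\le p'$. We write mixed norms with the outermost norm first. Apply the bound for $K_\theta^V$ with $(\by_U,\bx_S)$ fixed, then H\"older's inequality in $\bx_S$ and in $\by_U$, and then Minkowski's inequality. This gives
\begin{align*}
\big|\langle1_A,K_\theta^{[n]}1_B\rangle\big|
&\le\|K_\theta^V\|_{\lambda,\mu}\,\|f\|_{\ell^{q'}(\by_U)\ell^p(\bx_S,\bx_V)}\,\|g\|_{\ell^q(\by_U)\ell^{p'}(\bx_S)\ell^q(\by_V)}\\
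&\le\|K_\theta^V\|_{\lambda,\mu}\,\|f\|_{\ell^p(\bx_S,\bx_V)\ell^{q'}(\by_U)}\,\|g\|_{\ell^q(\by_U,\by_V)\ell^{p'}(\bx_S)}\\
&\le\|K_\theta^V\|_{\lambda,\mu}\cdot Cn^{-(1-\lambda)a/2}|A|^\lambda\cdot Cn^{-(1-\mu)b/2}|B|^\mu.
\end{align*}
In the last step we used $|K_{\theta,\sigma}|\le K$ and applied Theorem \ref{thm:BL} to each fiber.

To bound $\|K_{\theta,\sigma}\|_{\lambda,\mu}$, take test functions with moduli $\alpha^\lambda$ and $\beta^\mu$. By Lemma \ref{lem:single}, either $\Pi_{\alpha\beta}$ has mass at most $1-c_0$, or $\Pi_{\alpha\beta}\ge c_0$ on $\cE_\sigma$. In the second case we apply Lemma \ref{lem:phase}. Either way,
\[
\|K_{\theta,\sigma}\|_{\lambda,\mu}\le\exp\Big(-c\sum_{\text{cycles }\gamma\subseteq\cE_\sigma}\tor{\langle\theta,\gamma\rangle}^2\Big).
\]
There are $d$ independent cycles in total. So \eqref{eq:tensor} and \eqref{eq:torus} give $\int\|K_\theta^V\|_{\lambda,\mu}\,d\theta\le Cn^{-d/2}$. With \eqref{eq:fourier}, this proves \eqref{eq:upper}.

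\emph{Lower bound:} Take an optimal $W$ at $(R_1',R_2')$ with boundedly many values, and let $\sigma(w)$ be the component of $P_w$. By Lemmas \ref{lem:single} and \ref{lem:dual}, $P_w\ge c_0$ on that component and $\alpha_w=\Psi'(\beta_w)$.

We have $I(X;W|J)=H(X|J)-R_1'\ge\kappa$. Within each component, the $\alpha_w$ average to the conditional law of $X$ given $J$. It follows that some component $\sigma_*$ has two values $w_*,w'$, each of probability at least $c$, with $\|\alpha_{w_*}-\alpha_{w'}\|\ge c$. Since $\Psi'$ is Lipschitz on distributions that are bounded below, also $\|\beta_{w_*}-\beta_{w'}\|\ge c$. Choose in every component a value $w_\sigma$ of probability at least $c$, taking $w_{\sigma_*}=w'$.

Fix $\bw$ in which each $w$ occurs $n_w=n\mathbb{P}(W=w)+O(1)$ times, with $\sum_{w:\sigma(w)=\sigma}n_w=nT(\cE_\sigma)$ for all $\sigma$. Put
\[
\ell_1(\bx):=-\sum_i\log\alpha_{w_i}(x_i),\qquad\ell_2(\by):=-\sum_i\log\beta_{w_i}(y_i).
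\]
For a large constant $L$, let
\[
A:=\{\bx\in\cT_{T_X}:\ell_1(\bx)\le nR_1'+L\},\qquad B:=\{\by\in\cT_{T_Y}:\ell_2(\by)\le nR_2'+L\}.
\]
Lemma \ref{lem:count} applies with $N\ge cn$. It gives $|A|\le Cn^{-a/2}e^{nR_1'}=CM_1$, and likewise $|B|\le CM_2$.

Let $\mathcal F$ be the set of edges with $|\ell_1-nR_1'|\le L$ and $|\ell_2-nR_2'|\le L$. Under $\pi:=\prod_iP_{w_i}$, each member of $\mathcal F$ has probability
\[
\exp\{-\lambda\ell_1-\mu\ell_2+n\langle T,\log K\rangle\}\le Ce^{-nF}.
\]
Since $d+a+b=|\cE|-k+2$, the lower bound in \eqref{eq:goal} will follow from
\begin{equation}\label{eq:local}
\pi(\mathcal F)\ge cn^{-(|\cE|-k+2)/2}.
\end{equation}

Let $\xi_w$ count the letter pairs at the positions where $w_i=w$. Under $\pi$ these are independent multinomial vectors. Put $\bar\xi_w:=\xi_w-n_wP_w$. With probability at least $\frac12$, we have $\|\bar\xi_w\|\le C\sqrt n$ for all $w$ other than $w_*$ and the $w_\sigma$. Fix such values of these vectors.

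Given $\xi_{w_*}$, the condition $\sum_w\xi_w=nT$ determines every $\xi_{w_\sigma}$. Under this condition,
\[
(\ell_1-nR_1',\ \ell_2-nR_2')=\big(\langle\bar\xi_{w_*},u\rangle,\langle\bar\xi_{w_*},v\rangle\big)+z.
\]
Here $u(x):=\log(\alpha_{w'}(x)/\alpha_{w_*}(x))$ and $v(y):=\log(\beta_{w'}(y)/\beta_{w_*}(y))$, and $z$ is a fixed vector of norm $O(\sqrt n)$. Both $u$ and $v$ are bounded and have oscillation at least $c$. By connectedness, the function $su(x)+tv(y)$ has oscillation at least $c(|s|+|t|)$ on $\cE_{\sigma_*}$, for all real $s,t$. So the displayed linear map from zero-sum vectors to $\mathbb{R}^2$ is onto, with singular values bounded below.

The real solutions of $\ell_1=nR_1'$, $\ell_2=nR_2'$ thus form an affine space of dimension $|\cE_{\sigma_*}|-3$ at distance $O(\sqrt n)$ from the origin. Rounding its points gives at least $cn^{(|\cE_{\sigma_*}|-3)/2}$ integer values of $\xi_{w_*}$ that have $\|\bar\xi_{w_*}\|\le C\sqrt n$ and meet both conditions in $\mathcal F$, provided $L$ is large. For each of them, all the $\bar\xi_{w_\sigma}$ are also $O(\sqrt n)$. By Stirling's formula, the corresponding outcome of $\xi_{w_*}$ and the $\xi_{w_\sigma}$ has probability at least
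\[
cn^{-(|\cE_{\sigma_*}|-1)/2}\prod_\sigma n^{-(|\cE_\sigma|-1)/2}.
\]
Summing over these values proves \eqref{eq:local}, and Statement 1) follows.

\emph{Statement 2):} Clearly $\Gamma_n\le N_1/M_2$. By Stirling's formula, $N_1\asymp n^{-(|\cE|-|\cX|)/2}e^{nH(Y|X)}$, and $E^*=R_2-H(Y|X)$ on $\cD_1$.

For the lower bound it suffices, by compactness, to work in a small neighborhood of an interior point of $\cD_1$. Choose $(r_1,r_2)\in\cD_1$ with $R_1<r_1-c$ and $R_2>r_2+c$ throughout that neighborhood. An optimal $W$ at $(r_1,r_2)$ satisfies $H(X|W)+H(Y|X,W)=r_1+H(Y|X)$. Hence $H(X|W)=r_1$ and $W\leftrightarrow X\leftrightarrow Y$.

Fix $\bw$ and a set $A\subseteq\cT_{T_X}$ of size $M_1$ whose members have joint type $P_{WX}+o(1)$ with $\bw$. For small $\epsilon$, fewer than $M_2$ sequences in $\cT_{T_Y}$ have joint type with $\bw$ within $\epsilon$ of $P_{WY}$, because $H(Y|W)\le r_2$. Let $B$ be a set of size $M_2$ containing all of them. By the Markov condition and the law of large numbers for sampling without replacement, every $\bx\in A$ has a fraction $1-o(1)$ of its neighbors in $B$. This completes the proof.

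\end{document}
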